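# Positive completions of bilinear resolvents: a complete criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize all triples of bounded positive operators $A,B,C$ for which $(I+mA+nB+mnC)^{-1}$ is an operator-valued Hausdorff moment sequence. No assumption is made on dimension, spectrum, cyclicity or invertibility. The operator $C$ is determined by $A$ and $B$ except on the subspace where they commute. We construct an irreducible example in which neither $A$ nor $B$ has an eigenvalue, answering a question of Tian. For invertible $C$ we also answer his question on the minimal dilation.

## 1. Introduction

Let $A,B,C\ge0$ be bounded operators on a complex Hilbert space $H$, and put
$$F(x,y)=(I+xA+yB+xyC)^{-1}.$$
Following Tian [T], we call $C$ a *positive completion* of $(A,B)$ if there is a positive operator-valued measure $E$ with
$$F(m,n)=\int_{[0,1]^2}s^mt^n\,dE(s,t)\qquad(m,n=0,1,2,\dots).$$

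### Previous results

For scalars $a,b>0$, Anand, Chavan and Nailwal [ACN, Theorem 3.1] showed that the condition is $c\le ab$. Tian proved that $C=0$ is a completion exactly when $AB=BA$ [T, Theorem 3.5]. Related commutativity theorems for affine pencils are due to Bhowmik, Chatterjee and Putinar [BCP, §7] and to Damase and Khare [DK].

For noncommuting pairs, the strongest results I know are Tian's. He settled the case of positive definite $2\times2$ matrices [T, Theorem 4.1]. His main theorem [T, Theorem 5.1] is the following.

> Let $\dim H\ge 2$ and let $A,B$ be strictly positive. Suppose that $a=\min\sigma(A)$ and $b=\min\sigma(B)$ are simple isolated eigenvalues with eigenvectors $q,p$, and that $p$ is cyclic for $A$. Put $R=pq^*/(q^*p)$. A completion exists if and only if $(A-a)(B-b)=\gamma(I-R)$ with $0<\gamma\le ab$. It is then unique and equals $BA-\gamma R$.

Tian asks whether an irreducible strictly positive pair can have a completion when neither operator has eigenvalues. He also asks for the spectral type and multiplicity of the minimal dilation of $E$ [T, §6].

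### New results

Put $D=BA-C$ and
$$M_x=(B+xC)(I+xA)^{-1}=B-xD(I+xA)^{-1},$$
$$M'_y=(A+yC)(I+yB)^{-1}=A-yD^*(I+yB)^{-1}.$$
For $x\ge0$, the operator $M_x$ is similar to the positive operator $(I+xA)^{-1/2}(B+xC)(I+xA)^{-1/2}$. It therefore has a Borel functional calculus. Its *lower spectral subspaces* are the ranges of $1_{[0,r]}(M_x)$, $r\ge0$. The same applies to $M_y'$.

Let $H_0$ be the largest subspace that reduces $A$ and $B$ and on which they commute.

**Theorem 1.** *Let $A,B,C\ge0$. Then $C$ is a positive completion of $(A,B)$ if and only if the following hold.*

- **(a)** *For all $x,x'\ge0$, every lower spectral subspace of $M_x$ is invariant under $M_{x'}$.*
- **(b)** *For all $y,y'\ge0$, every lower spectral subspace of $M'_y$ is invariant under $M'_{y'}$.*
- **(c)** *$\langle C\xi,\xi\rangle\le\langle AB\xi,\xi\rangle$ for all $\xi\in H_0$.*

Condition (c) is vacuous for an irreducible noncommuting pair. The necessity of (a) for $x=0$ and $r\notin\sigma(B)$ is essentially [T, Theorem 3.4]. The main point of Theorem 1 is sufficiency.

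Write $E_A,E_B$ for the spectral measures of $A,B$. By expansion in powers of $x'$ and $y'$, the cases $x=0$ and $y=0$ of (a) and (b) are equivalent to the following linear equations for $C$:

**(T)** For all $r\ge0$ and all integers $k\ge0$, the operator $DA^k$ leaves $E_B[0,r]H$ invariant, and $D^*B^k$ leaves $E_A[0,r]H$ invariant.

**Theorem 2.** *The positive completions of $(A,B)$ are exactly the operators $C_0\oplus C_1$ on $H_0\oplus H_0^\perp$ such that:*

- *$C_0$ commutes with $A|_{H_0}$ and $B|_{H_0}$, and $0\le C_0\le AB|_{H_0}$;*
- *$C_1$ is a positive completion of the pair restricted to $H_0^\perp$.*

*If $H_0=0$, the equations (T) with $k=0,1$ have at most one self-adjoint solution $C$. A completion exists if and only if this solution exists, is positive, and satisfies (a) and (b). It is then the only completion.*

For invertible $C$, the parameters $x,y$ can be eliminated. For matrices this gives a finite test.

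**Theorem 3.** *Let $A,B,C\ge0$ with $C$ invertible. Put*
$$\check A=C^{-1/2}AC^{-1/2},\qquad \check B=C^{-1/2}BC^{-1/2},\qquad \check D=\check A\check B-C^{-1}.$$
*Then $C$ is a positive completion if and only if (c) and the following condition hold:*

**(T∞)** *For all $r,k\ge0$, the operator $\check D\check B^k$ leaves $E_{\check A}[r,\infty)H$ invariant, and $\check D^*\check A^k$ leaves $E_{\check B}[r,\infty)H$ invariant.*

*In that case the minimal Naimark dilation of $E$ has planar Lebesgue spectral type on $[0,1]^2$ and uniform multiplicity $\dim H$.*

**Theorem 4.** *On $L^2(0,1)$ define*
$$Af(t)=(1-t)^2f(t)+\int_0^1\frac{\min(t,u)}{\max(t,u)}f(u)\,du,$$
$$Bf(t)=t^2f(t),\qquad Cf(t)=t\int_0^1uf(u)\,du.$$
*Both $A$ and $B$ have simple, purely absolutely continuous spectrum $[0,1]$. The pair is irreducible, and $C$ is a positive completion of it. The strictly positive pair $(A+I,B+I)$ has the positive completion $C+A+B+I$.*

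All of these rest on a local theorem. For $A,B\ge0$ and self-adjoint $C$, write
$$L_{z,w}=I-zA-wB+zwC=(I-wM_{-z})(I-zA),$$
$$L_{z,w}^{-1}=\sum_{m,n\ge0}F_{mn}z^mw^n.\tag{1}$$

**Theorem 5.** *Let $A,B\ge0$ and $C=C^*$. Then $F_{mn}\ge0$ for all $m,n$ if and only if (T) and (c) hold.*

## 2. The commuting part

**Lemma 6.** *Let $A,B\ge0$.*

1. *Two self-adjoint operators $C,C'$ satisfying (T) for $k=0,1$ agree on $H_0^\perp$.*
2. *If $C=C^*$ satisfies (T), then $H_0$ reduces $C$, and $A,B,C$ commute on $H_0$.*

*Proof.* (1) The self-adjoint operator $Z=C-C'$ leaves all $E_A[0,r]H$ and $E_B[0,r]H$ invariant, so it commutes with $A$ and $B$. Then $ZA$ is self-adjoint and leaves all $E_B[0,r]H$ invariant, so it commutes with $B$. Hence $[A,B]Z=0$. Thus $\overline{ZH}$ reduces $A$ and $B$, and they commute there. So $ZH\subset H_0$, and $Z$ vanishes on $H_0^\perp$.

(2) Let $u=I\oplus(-I)$ on $H_0\oplus H_0^\perp$. Then $uCu$ also satisfies (T), and (1) gives $CH_0^\perp\subset H_0^\perp$. On $H_0$ the operator $D$ is self-adjoint, so (T) makes it commute with $A$ and $B$. ∎

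Consequently, under (T), condition (c) is equivalent to:

**(c′)** $AB-C\ge0$ on every subspace that reduces $A,B,C$ and on which all three commute.

The implication (c)⇒(c′) holds without (T).

## 3. Necessity in Theorem 5

We iterate the comparison of exponential growth rates used for $C=0$ in [T, Theorem 3.5]; see also [BCP, §7].

Assume that all $F_{mn}\ge0$. Put $N_r=E_B[0,r]$ and $D_k=DA^{k-1}$. By (1),
$$\sum_mF_{mn}z^m=(I-zA)^{-1}\Big(B+\sum_{k\ge1}z^kD_k\Big)^n.\tag{2}$$
We show by induction on $m\ge1$ that $D_m$ leaves every $N_rH$ invariant. Assume this for all $D_k$ with $k<m$. By (2),
$$F_{mn}=S_n+R_n,\qquad S_n=\sum_{j=0}^{n-1}B^jD_mB^{n-1-j}.$$
Here $R_n$ is a sum of $O(n^m)$ terms $A^iX_1\cdots X_n$ with $i\le m$. Each $X_j$ is $B$ or some $D_k$ with $k<m$, and at most $m$ of them differ from $B$. So for fixed $r>0$, as $n\to\infty$,
$$\|R_nN_r\|=O(n^mr^n),\qquad \|N_rF_{mn}N_r\|=O(n^mr^n).$$

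Take $0<r<r_1<r_2$ with $rr_2<r_1^2$, and put $\Pi=N_{r_2}-N_{r_1}$. Since $F_{mn}\ge0$, the Cauchy–Schwarz inequality gives
$$\|\Pi F_{mn}N_r\|=O\big(n^m(rr_2)^{n/2}\big).$$
The same bound then holds for $\|\Pi S_nN_r\|$. Since $S_{n+1}-S_nB=B^nD_m$,
$$r_1^n\|\Pi D_mN_r\|\le\|B^n\Pi D_mN_r\|=O\big(n^m(rr_2)^{n/2}\big).$$
Hence $\Pi D_mN_r=0$. Countably many such intervals $(r_1,r_2]$ cover $(r,\infty)$, so $(I-N_r)D_mN_r=0$. The case $r=0$ follows by letting $r\downarrow0$. This proves the first half of (T), and the second half is symmetric.

On a subspace as in (c′), the operator $F_{1n}$ corresponds to the function $ab^n+nb^{n-1}(ab-c)$ on the joint spectrum of $A,B,C$. These functions are nonnegative. Letting $n\to\infty$ when $b>0$, and taking $n=1$ when $b=0$, gives $ab-c\ge0$. This proves (c′), and hence (c). ∎

## 4. Sufficiency in Theorem 5

Assume (T) and (c′). We will write $L_{z,w}^{-1}$ as a sum of two terms, formula (15) below, each with positive Taylor coefficients. One term is a positive average of scalar resolvents. The other is the value of a linear map that is positive on monotone functions.

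Fix $\kappa>\max(\|A\|,\|B\|)$, and put $K=1+2\|D\|+\kappa^2$ and $X=[0,\kappa]^2\times[-K,K]$. For $(a,b,\gamma)\in X$ and $(s,t)\in[0,\kappa]^2$, define
$$h_{z,w}=(1-za)(1-wb)-zw\gamma,\qquad f_{z,w}=\frac1{(1-zs)(1-wt)}.$$
Throughout, $z,w\in[0,\delta]$. We choose $\delta>0$, depending only on $\kappa$ and $\|D\|$, so small that $\delta\kappa\le\frac12$, $\|L_{z,w}-I\|\le\frac12$, and all geometric and Neumann series below converge uniformly.

Scalar functions are real-valued. Limits of bounded sequences of operators are taken in the weak operator topology along one fixed free ultrafilter on $\mathbb N$. Such limits are linear and preserve positivity.

### Step 1. Two resolutions of the identity

Let $Z_r$ be the projection onto the closed span of the spaces $A^kE_B[0,r)H$, $k\ge0$. Let $Y_r$ be the projection onto the closed span of the spaces $B^kE_A[0,r)H$. Both families increase from $0$ at $r=0$ to $I$ at $r=\kappa$. The projection $Z_r$ commutes with $A$, and $Y_r$ commutes with $B$. By (T),
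$$DZ_rH\subset E_B[0,r)H,\qquad D^*Y_rH\subset E_A[0,r)H.\tag{3}$$

Fix an integer $N\ge 1$, and put $\varepsilon=\kappa/N$ and $\Omega=\{0,\varepsilon,\dots,\kappa-\varepsilon\}^2$. For $\omega=(a,b)\in\Omega$, let
$$P_\omega=(Y_{a+\varepsilon}-Y_a)E_B[b,b+\varepsilon),\qquad Q_\omega=E_A[a,a+\varepsilon)(Z_{b+\varepsilon}-Z_b).$$
Each family consists of mutually orthogonal projections with sum $I$. The $P_\omega$ commute with $B$, and the $Q_\omega$ commute with $A$. For $U\subset\Omega$, write $P_U$ and $Q_U$ for the sums over $U$.

Order the plane by
$$(a,b)\preceq(a',b')\iff a'\le a\ \text{ and }\ b'\ge b.$$
From now on $U$ and $V$ denote upper sets of $\Omega$ for this order. We claim that
$$Q_U\le P_U,\qquad P_UD=P_UDQ_U.\tag{4}$$

Equivalently, $Q_UH\subset P_UH$ and $D^*P_UH\subset Q_UH$. These two properties pass to unions and intersections. Every upper set is a union of intersections of sets $\{a<r\}$ and $\{b\ge r\}$, with $r\in\{0,\varepsilon,\dots,\kappa\}$. For these sets the pair $(P_U,Q_U)$ is $(Y_r,E_A[0,r))$ and $(I-E_B[0,r),I-Z_r)$, respectively. So (4) follows from (3).

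The construction is symmetric under the interchange of $A,a,z,P,D$ with $B,b,w,Q,D^*$, upper sets being replaced by their complements.

Let a subscript $V$ on $A,B,C,D,L$ denote compression to $P_VH$. Since $P_V$ commutes with $B$, we have $D_V=B_VA_V-C_V$. Hence
$$L_V^{-1}=R\big(I-w(B_V+zD_VR)\big)^{-1},\qquad R=(I-zA_V)^{-1}.\tag{5}$$
Moreover, for $U\subset V$,
$$P_{V\setminus U}H\ \text{ is invariant under }B_V\text{ and under every }D_VA_V^k.\tag{6}$$
Indeed, $Q_U$ commutes with $A_V$, so (4) gives
$$P_UD_VA_V^kP_{V\setminus U}=P_UDA_V^kQ_UP_{V\setminus U}=0.$$

### Step 2. Additive set functions

Call a function $v$ on upper sets *additive* if $v(\emptyset)=0$ and
$$v(U_1\cup U_2)+v(U_1\cap U_2)=v(U_1)+v(U_2).$$
In that case put $v(\omega)=v(V)-v(V\setminus\{\omega\})$, where $V$ is any upper set in which $\omega$ is minimal. Comparison with the smallest upper set containing $\omega$ shows that this does not depend on $V$. Also $v(U)=\sum_{\omega\in U}v(\omega)$.

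For a positive invertible operator $G$ and a projection $\Pi$, let $G^{[\Pi]}$ be the inverse of the compression of $G$ to $\Pi H$, extended by zero. The Schur complement formula reads
$$G^{[I-\Pi]}=G^{-1}-G^{-1}(G^{-1})^{[\Pi]}G^{-1}.\tag{7}$$
If $\Pi_1\Pi_2=0$ and $\Pi_1G^{-1}\Pi_2=0$, it gives
$$G^{-1}+G^{[I-\Pi_1-\Pi_2]}=G^{[I-\Pi_1]}+G^{[I-\Pi_2]}.\tag{8}$$
This identity is familiar from the theory of matrices with banded inverse and from Gaussian graphical models.

Define
$$W_{z,w}(U)=L_{z,w}^{[P_U]},\qquad W'_{z,w}(U)=L_{z,w}^{-1}-L_{z,w}^{[I-Q_U]}.$$

**Lemma 7.** *$W_{z,w}$ and $W'_{z,w}$ are additive.*

*Proof.* By symmetry it suffices to treat $W$. Let $V=U_1\cup U_2$ and $\Pi_i=P_{V\setminus U_i}$. A point of $V\setminus U_1$ and a point of $V\setminus U_2$ are incomparable, so their $b$-coordinates differ. Hence there is a Borel set $S$ with $\Pi_1\le E_B(S)$ and $\Pi_2E_B(S)=0$.

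We show by induction that $X_k=\Pi_1A_V^k\Pi_2$ vanishes. This is clear for $k=0$. Since $[B_V,A_V]=D_V-D_V^*$,
$$[B_V,X_k]=\sum_{i+j=k-1}\Pi_1A_V^i(D_V-D_V^*)A_V^j\Pi_2.$$
By (6), each summand equals $X_iD_VA_V^j\Pi_2-\Pi_1A_V^iD_V^*X_j$, which is zero by induction. So $X_k$ commutes with $B$, and $X_k=E_B(S)X_k=X_kE_B(S)=0$.

Now (5) and (6) give $\Pi_1L_V^{-1}\Pi_2=0$. Apply (8) to $L_V$. ∎

By (4), $\Delta_U=P_U-Q_U=P_U(I-Q_U)$ is a projection, and $\Delta_UD\Delta_U=0$. Let $A^U,B^U$ be the compressions of $A,B$ to $\Delta_UH$. Then
$$\Delta_UC\Delta_U=\Delta_UBA\Delta_U=\Delta_UBP_U(I-Q_U)A\Delta_U=B^UA^U.$$
The left side is self-adjoint, so $A^U$ and $B^U$ commute. For $f\in C([0,\kappa]^2)$ we may therefore define
$$\lambda_f(U)=f(A^U,B^U)\Delta_U.$$
The same computation shows that $\lambda_{f_{z,w}}(U)=L_{z,w}^{[\Delta_U]}$.

By (5) and (6) with $V=\Omega$, the operator $L_{z,w}^{-1}$ maps $(I-P_U)H$ into $(I-zA)^{-1}(I-P_U)H$. This space is annihilated by $Q_U$. So (8) applies with $\Pi_1=Q_U$ and $\Pi_2=I-P_U$, and gives
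$$\lambda_{f_{z,w}}=W_{z,w}-W'_{z,w}.\tag{9}$$
The closed span of the $f_{z,w}$ contains all monomials, as one sees by differentiating in $z$ and $w$. Hence $\lambda_f$ is additive for every continuous $f$. Note that $\lambda_f(\Omega)=0$.

**Lemma 8.** *If $\omega=(a,b)$ and $f$ vanishes on $\{s\ge a,\ t\ge b\}$, then $\lambda_f(\omega)=0$.*

*Proof.* Write
$$f(s,t)=\big[f(s,t)-f(\max(s,a),t)\big]+f(\max(s,a),t).$$
It suffices to treat functions vanishing on $\{s\ge a\}$ and functions vanishing on $\{t\ge b\}$.

In the first case take $V=\{a'<a\}\cup\{a'=a,\ b'\ge b\}$ and $U=V\setminus\{\omega\}$. Then $\Delta_U,\Delta_V\le E_A[a,\infty)$. So $A^U,A^V\ge a$, and $\lambda_f(U)=\lambda_f(V)=0$.

In the second case let $V$ be the smallest upper set containing $\omega$, and $U=V\setminus\{\omega\}$. Then $\Delta_U,\Delta_V\le E_B[b,\infty)$, and we conclude in the same way. ∎

### Step 3. A map that is positive on monotone functions

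For a continuous function $G(a,b,s,t)$ on $[0,\kappa]^4$, put
$$\Lambda_N(G)=\sum_{\omega\in\Omega}\lambda_{G(\omega,\cdot,\cdot)}(\omega).$$

Suppose first that $G=g(a,b)f(s,t)$, with $f\ge0$ and $g$ increasing for $\preceq$. On $\Omega$ we can write $g=\text{const}+\sum_jc_j1_{U_j}$, where $c_j\ge0$ and $\sum_jc_j=\max_\Omega g-\min_\Omega g$. Then
$$\Lambda_N(G)=\sum_jc_j\lambda_f(U_j)\ge0.$$
In particular $0\le\Lambda_N(b-a)\le2\kappa I$. Approximation by partitions of unity in $(s,t)$ shows that $\Lambda_N(G)\ge0$ whenever $G(\cdot,\cdot,s,t)$ is increasing for every $(s,t)$.

By Lemma 8, $\Lambda_N(G)$ depends only on the restriction of $G$ to
$$\Sigma=\{(a,b,s,t)\in[0,\kappa]^4:\ a\le s,\ b\le t\}.$$
We may therefore replace $G$ by $G(\min(a,s),\min(b,t),s,t)$. It follows that, for $G\in C^1$, we have $\Lambda_N(G)\ge0$ as soon as $\partial_aG\le0\le\partial_bG$ on $\Sigma$.

Apply this to $c(b-a)\pm G$, with $c=\max(\|\partial_aG\|_\infty,\|\partial_bG\|_\infty)$. We get $\|\Lambda_N(G)\|\le2\kappa c$, uniformly in $N$. So $\Lambda=\lim_N\Lambda_N$ is a bounded linear map on $C^1([0,\kappa]^4)$. It annihilates functions that vanish on $\Sigma$, and
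$$\partial_aG\le0\le\partial_bG\ \text{ on }\Sigma\quad\Longrightarrow\quad\Lambda(G)\ge0.\tag{10}$$

### Step 4. Positive maps on $C(X)$

Let $U\subset V$ and $\Pi=P_{V\setminus U}$, and let $R$ be as in (5). Let $\rho$ be the compression of $R$ to $\Pi H$. Let $m$ be the restriction of $B_V+zD_VR$ to $\Pi H$, which is invariant by (6).

The operator $\rho m$ is the compression of $R(B_V-zC_V)R$, so it is self-adjoint. Hence so is $T=\rho^{1/2}m\rho^{-1/2}$. Put $J=\rho^{-1/2}\Pi RP_V$. By (5), $L_V^{-1}\Pi=R(I-wm)^{-1}\Pi$. So (7) gives
$$W_{z,w}(V)-W_{z,w}(U)=R\rho^{-1}\Pi L_V^{-1}P_V=J^*(I-wT)^{-1}J.\tag{11}$$
None of $R,\rho,T,J$ depends on $w$.

For $V=\Omega$, the first equality gives $W_{z,w}(U)L_{z,w}=I-R\rho^{-1}\Pi$. Taking adjoints, we see that
$$L_{z,w}W_{z,w}(U)\ \text{ does not depend on }w.\tag{12}$$

Now let $z>0$ and $N\ge\kappa/z$. For each $\omega=(a,b)$ choose $U\subset V$ with $V\setminus U=\{\omega\}$, and write $T_\omega,J_\omega$ for the resulting operators. The self-adjoint operator $T_\omega$ is similar to $m$, and $\|m-b\|\le\varepsilon+2z\|D\|$. Hence the self-adjoint operator
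$$\Gamma_\omega=\frac{1-za}{z}(T_\omega-b)$$
has norm at most $K$. Define a positive linear map on $C(X)$ by
$$\alpha_z^N(g)=\sum_{\omega=(a,b)}(1-za)\,J_\omega^*\,g(a,b,\Gamma_\omega)\,J_\omega.$$

Since $h_{z,w}(a,b,\Gamma_\omega)=(1-za)(I-wT_\omega)$, formula (11) gives
$$\alpha_z^N(g/h_{z,w})=\sum_\omega g(\omega)W_{z,w}(\omega)\qquad\text{for }g=g(a,b).\tag{13}$$
Also $\alpha^N_z(1)\le W_{z,0}(\Omega)=(I-zA)^{-1}\le2I$.

Put $\alpha_z=\lim_N\alpha_z^N$ for $z>0$, and $\alpha_0=\lim_k\alpha_{\delta/k}$. These are uniformly bounded positive maps on $C(X)$. The symmetric construction gives maps $\beta_w^N$, $\beta_w$ and $\beta_0$, and (13) holds with $\beta_w^N$ and $W'$ in place of $\alpha_z^N$ and $W$.

### Step 5. The key identity

For $g\in C^1(X)$, put $\tilde g(a,b,s,t)=g\big(a,b,(s-a)(t-b)\big)$.

**Lemma 9.** *For all $g\in C^1(X)$ and $z,w\in[0,\delta]$,*
$$\Lambda(\tilde g\,f_{z,w})=(\alpha_z-\beta_w)(g/h_{z,w}).\tag{14}$$

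*Proof.* For fixed $g$ it suffices to prove (14) for $z,w>0$. The boundary cases follow by taking limits along $z=\delta/k$ and then along $w=\delta/k$.

For $g=g(a,b)$, formula (14) follows from (9) and (13).

Next suppose that (14) holds for $g$. We prove it for $\gamma g$. We have
$$zw(s-a)(t-b)f_{z,w}=(1-za)(1-wb)f_{z,w}-(1-za)f_{z,0}-(1-wb)f_{0,w}+f_{0,0}.$$
Argue by induction on the degree in $\gamma$ of a polynomial $g$, so that (14) is also available for $g$ times any polynomial in $a,b$. Multiply the last display by $\tilde g$ and apply $\Lambda$. Since $(1-za)(1-wb)=h_{z,w}+zw\gamma$, $h_{z,0}=1-za$ and $h_{0,w}=1-wb$, we obtain
$$
\begin{aligned}
zw\,\Lambda(\widetilde{\gamma g}\,f_{z,w})
&=(\alpha_z-\beta_w)\big(g+zw\gamma g/h_{z,w}\big)\\
&\quad-(\alpha_z-\beta_0)(g)-(\alpha_0-\beta_w)(g)+(\alpha_0-\beta_0)(g)\\
&=zw\,(\alpha_z-\beta_w)(\gamma g/h_{z,w}).
\end{aligned}
$$
Thus (14) holds for all polynomials. They are dense in $C^1(X)$, and both sides of (14) are continuous in that norm. ∎

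### Step 6. There is no mass on $\{\gamma<0\}$

Let $\mathcal I$ be the ideal of functions in $C(X)$ that vanish for $\gamma\ge0$. If $g\in\mathcal I\cap C^1(X)$, then $\tilde g$ vanishes on $\Sigma$. Apply (14) to $gh_{z,w}$ and use density. We find that all the maps $\alpha_z$ and $\beta_w$ have the same restriction $\nu$ to $\mathcal I$. We show that $\nu=0$.

Let $z>0$ and $\mu_z=b+z\gamma/(1-za)$, so that $(1-za)/h_{z,w}=\sum_nw^n\mu_z^n$. By (12) and (13), for $g=g(a,b)$ the operator
$$\big[(I-zA)-w(B-zC)\big]\sum_nw^n\alpha_z(g\mu_z^n)$$
does not depend on $w$. The functions $g(a,b)\mu_z^n$ span a dense subspace of $C(X)$. Comparing powers of $w$ therefore gives
$$(I-zA)\,\alpha_z(\mu_zg)=(B-zC)\,\alpha_z(g)\qquad(g\in C(X)).$$

For $g\in\mathcal I$ we may replace $\alpha_z$ by $\nu$ and compare the coefficients of $z^0$ and $z^1$. This gives
$$B\nu(g)=\nu(bg),\qquad (AB-C)\nu(g)=\nu(\gamma g).$$
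By symmetry, $A\nu(g)=\nu(ag)$. So the closed span of the ranges of the $\nu(g)$ reduces $A,B,C$, and the three operators commute there. By (c′), the restriction $S$ of $AB-C$ to this subspace is positive.

We have $k(S)\nu(g)=\nu(k(\gamma)g)$ for every polynomial $k$, and hence for every continuous $k$. Taking $k(\gamma)=\min(\gamma,0)$ gives $\nu(\gamma g)=0$. Since $\gamma\mathcal I$ is dense in $\mathcal I$, we get $\nu=0$.

In particular, $\beta_0(g)\ge0$ whenever $g\ge0$ on $X\cap\{\gamma\ge0\}$.

### Step 7. Conclusion

Let $z,w>0$. Apply (14), with the parameters $(z,0)$, to $g=(1-za)/h_{z,w}$. By (13), $\alpha_z(1/h_{z,w})=L_{z,w}^{-1}$. Hence
$$L_{z,w}^{-1}=\beta_0\Big(\frac1{h_{z,w}}\Big)+\Lambda(G_{z,w}),\qquad G_{z,w}=\frac{1-za}{(1-zs)\,\tilde h},\tag{15}$$
where $\tilde h=(1-za)(1-wb)-zw(s-a)(t-b)$.

We have $\partial_b\tilde h=-w(1-zs)$ and $\partial_a\tilde h=-z(1-wt)$, and also
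$$(1-za)(1-wt)-\tilde h=-w(t-b)(1-zs).$$
Therefore
$$\partial_bG_{z,w}=\frac{w(1-za)}{\tilde h^2},\qquad -\partial_aG_{z,w}=\frac{zw(t-b)}{\tilde h^2}.\tag{16}$$

For $a,b,\gamma\ge0$, the expansion
$$\frac1{h_{z,w}}=\sum_{k\ge0}\frac{(\gamma zw)^k}{(1-za)^{k+1}(1-wb)^{k+1}}$$
shows that $1/h_{z,w}$ and $(1-za)/h_{z,w}$ have nonnegative Taylor coefficients in $(z,w)$. Consequently both functions in (16) have nonnegative Taylor coefficients at every point of $\Sigma$.

For small $z,w$, the Taylor series of $1/h_{z,w}$ and $G_{z,w}$ converge in $C^1$. So (15) may be expanded term by term. The coefficients of its first term are positive by Step 6. Those of its second term are positive by (10) and (16). Hence all $F_{mn}\ge0$, and Theorem 5 is proved. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* First, $C$ is a positive completion if and only if
$$(-1)^{m+n}\partial_x^m\partial_y^nF\ge0\quad\text{on }[0,\infty)^2\text{ for all }m,n.\tag{17}$$
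Indeed, by [T, Proposition 3.3], a representing measure satisfies $F(x,y)=\int s^xt^y\,dE$ for all real $x,y\ge0$. This gives (17) in the open quadrant, and then on its boundary by continuity.

Conversely, (17) implies that the mixed finite differences of order $(i,j)$ of each sequence $\langle F(m,n)\xi,\xi\rangle$ have sign $(-1)^{i+j}$. By the Hildebrandt–Schoenberg theorem [HS], such a sequence is the moment sequence of a unique positive measure on $[0,1]^2$. Polarization gives $E$.

Fix $x_0,y_0\ge0$, and put $G=F(x_0,y_0)^{-1}$ and
$$A_1=G^{-1/2}(A+y_0C)G^{-1/2},\quad B_1=G^{-1/2}(B+x_0C)G^{-1/2},\quad C_1=G^{-1/2}CG^{-1/2}.$$
Then
$$F(x_0-z,y_0-w)=G^{-1/2}(I-zA_1-wB_1+zwC_1)^{-1}G^{-1/2}.$$
By Theorem 5, the inequalities (17) hold at $(x_0,y_0)$ exactly when the triple $(A_1,B_1,C_1)$ satisfies (T) and (c′).

With $\varphi(\mu)=\mu/(1+y_0\mu)$, we have
$$(B_1+xC_1)(I+xA_1)^{-1}=G^{-1/2}\varphi(M_{x_0+x})G^{1/2}.$$
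The function $\varphi$ is continuous and strictly increasing. So $M_x$ and $\varphi(M_x)$ have the same lower spectral subspaces. They also have the same invariant subspaces, because each is a norm limit of polynomials in the other.

Hence the first half of (T) for the new triple says that the lower spectral subspaces of $M_{x_0}$ are invariant under $M_{x_0+x}$ for all small $x\ge0$. By analyticity, this is equivalent to their invariance under all $M_{x'}$, $x'\ge0$. The second half is symmetric. So (T) holds at every base point $(x_0,y_0)$ if and only if (a) and (b) hold.

The necessity of (c) follows from Theorem 5 at the origin. It remains to check that (c) implies (c′) for the new triple. Consider a subspace that reduces $A_1,B_1,C_1$ and on which they commute. We have
$$G^{-1}=I-x_0A_1-y_0B_1+x_0y_0C_1.$$
So this subspace also reduces $G$ and $A,B,C$, and all these operators commute on it. There,
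$$A_1B_1-C_1=G^{-2}(AB-C)\ge0.\qquad∎$$

*Proof of Theorem 2.* A completion satisfies (T) and (c). By Lemma 6(2), it has the stated form. Conversely, commuting triples satisfy (a) and (b) trivially, so every $C_0$ as in the statement is a completion on $H_0$. Direct sums of completions are completions. The assertions for $H_0=0$ follow from Lemma 6(1) and Theorem 1. ∎

**Remark.** Tian's relation follows quickly from (T), and most of his hypotheses turn out to be forced. Assume only that $\dim H\ge2$ and that $\ker(B-b)=\mathbb Cp$, where $b=\min\sigma(B)$ and the unit vector $p$ is cyclic for $A$. Let $C$ be a completion, and put $a=\min\sigma(A)$.

By (T) and cyclicity, $D=pv^*$ for some $v$. Here $v\ne0$, because $AB\ne BA$. For $r>a$ we have $E_A[0,r]p\ne0$. Applying $D^*$ to this vector gives $v\in E_A[0,r]H$. So $Av=av$, and $\gamma=v^*p\ne0$ by cyclicity.

The operator $\Gamma=(A-a)(B-b)+D$ is self-adjoint. So is $\Gamma(A-a)=(A-a)(B-b)(A-a)$, and hence $\Gamma$ commutes with $A$. Since $\Gamma p=\gamma p$, cyclicity gives $\Gamma=\gamma I$. This is Tian's relation, and the formula for $\Gamma(A-a)$ gives $\gamma>0$.

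It follows that $A-a$ and $B-b$ are Fredholm, so $a$ and $b$ are isolated. Finally, $v^*Cv\ge0$ and $p^*Cp\ge0$ force $a,b>0$.

## 6. Proof of Theorem 3

*Necessity.* Let $C$ be a completion, so that (a), (b) and (c) hold. For $x>0$ put
$$K_x=C^{-1/2}M_x^{-1}C^{1/2}=(x\check A+C^{-1})(x+\check B)^{-1}=\check A-\check D(x+\check B)^{-1}.$$
By (a), the spectral subspaces of $K_x$ for the half-lines $[r,\infty)$ are invariant under every $K_{x'}$. Thus $f(K_x)K_{x'}g(K_x)=0$ whenever $f,g$ are continuous, $f=0$ on $[r,\infty)$, and $g=0$ on $(-\infty,r]$.

Put $S_x=(I+\check B/x)^{1/2}$. Then $S_x^{-1}K_xS_x$ is self-adjoint. As $x\to\infty$, it tends in norm to $\check A$, and $S_x\to I$. Hence $f(\check A)K_{x'}g(\check A)=0$.

Since $r,f,g$ are arbitrary, $K_{x'}$ leaves every $E_{\check A}[r,\infty)H$ invariant. Expanding in powers of $1/x'$ gives the first half of (T∞). The second half is symmetric.

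*Sufficiency.* Assume (T∞) and (c). Take $\kappa>\max(\|\check A\|,\|\check B\|)$ and put
$$\hat A=\kappa-\check B,\qquad\hat B=\kappa-\check A,\qquad\hat C=\kappa^2-\kappa(\check A+\check B)+C^{-1}.$$
Then $\hat B\hat A-\hat C=\check D$, so (T∞) is condition (T) for this triple.

A subspace that reduces this triple and on which it commutes has the same properties for $C^{-1},\check A,\check B$, and hence for $A,B,C$. On it, $\check D=C^{-2}(AB-C)\ge0$. So (c′) holds, and by Theorem 5 the coefficients $\hat F_{mn}$ of the new triple are positive.

With $z=(x+\kappa)^{-1}$ and $w=(y+\kappa)^{-1}$, we have
$$C^{1/2}F(x,y)C^{1/2}=zw\,(I-z\hat A-w\hat B+zw\hat C)^{-1}.$$
So for large $x$ and $y$,
$$F(x,y)=\int_0^\infty\!\!\int_0^\infty e^{-xu-yv}\phi(u,v)\,du\,dv,\tag{18}$$
where
$$\phi(u,v)=e^{-\kappa(u+v)}\sum_{m,n}C^{-1/2}\hat F_{mn}C^{-1/2}\frac{u^mv^n}{m!\,n!}\ \ge\ e^{-\kappa(u+v)}C^{-1}.$$

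Landau's theorem [W, Chapter II, §5] says that the Laplace transform of a positive measure is singular at its abscissa of convergence, when that abscissa is finite. The function $\langle F(x,x)\xi,\xi\rangle$ is analytic near $[0,\infty)$, so the abscissa for the diagonal $x=y$ is negative. Hence the integral in (18) converges weakly for all $x,y\ge0$, and equals $F$ by analyticity. The substitution $s=e^{-u}$, $t=e^{-v}$ gives the measure $E$.

*The dilation.* Define $V:H\to L^2((0,\infty)^2;H)$ by $V\xi=\phi^{1/2}\xi$. By (18), $V$ is an isometry, and the joint spectral measure of multiplication by $e^{-u}$ and $e^{-v}$ dilates $E$.

Suppose that $\eta$ is orthogonal to $1_SV\xi$ for every Borel set $S$ and every $\xi$. Then $\phi^{1/2}\eta=0$ almost everywhere. Since $\phi$ is invertible everywhere, $\eta=0$. So the dilation is minimal. It has Lebesgue spectral type and uniform multiplicity $\dim H$. ∎

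## 7. Proof of Theorem 4

**A second model.** Put $t=1/(1+\tau)$. The map $f\mapsto tf(t)$ is unitary from $L^2((0,1),dt)$ onto $H=L^2((0,\infty),d\tau)$. Let
$$a(\tau)=\frac{\tau^2}{(1+\tau)^2},\qquad b(\tau)=\frac1{(1+\tau)^2},$$
and identify functions with multiplication operators. The three operators become
$$Af(\tau)=a(\tau)f(\tau)+\int_0^\infty b(\max(\tau,u))f(u)\,du,\qquad B=b,\qquad Cf=b\int_0^\infty bf.$$

Let $\mathcal Hf(\tau)=\tau^{-1}\int_0^\tau f$, which is bounded by Hardy's inequality. The operators $\mathcal H^*\mathcal H$, $\mathcal H\mathcal H^*$ and $\mathcal H+\mathcal H^*$ all have kernel $1/\max(\tau,u)$. So $V=I-\mathcal H$ is unitary, a classical fact [BHS].

With $m=\max(\tau,u)$, the kernel of $V^*aV-a$ is
$$-\frac{a(m)}m+\int_m^\infty\frac{a(v)}{v^2}\,dv=b(m).$$
Hence $A=V^*aV$. This proves that $A\ge0$, and gives the assertion about the spectra.

**Irreducibility.** An operator commuting with $B$ is multiplication by some function $\psi$. If it also commutes with $A$, then
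$$(\psi(\tau)-\psi(u))\,b(\max(\tau,u))=0$$
almost everywhere, so $\psi$ is constant. Thus the pair is irreducible. In particular $H_0=0$, and (c) is vacuous.

**Condition (a).** Call an operator *causal* if it leaves every $H_\tau=L^2(\tau,\infty)$, $\tau>0$, invariant. Multiplication operators, $\mathcal H$ and $V$ are causal. So is $D=BA-C$, since
$$Df(\tau)=a(\tau)b(\tau)f(\tau)+b(\tau)\int_0^\tau\big(b(\tau)-b(u)\big)f(u)\,du.\tag{19}$$

We have $a(\tau)+\tau b(\tau)=\int_0^\tau b$. So if $f$ is constant on $(0,\tau)$, then $Df$ vanishes there. For $f\in H_\tau$, the function $V^*f$ is constant on $(0,\tau)$. Hence $DV^*$ is causal, and so is
$$M_x=b-x\,(DV^*)(1+xa)^{-1}V.$$
It remains to show that, for each $x\ge0$, the nontrivial lower spectral subspaces of $M_x$ are the spaces $H_\tau$.

Compression to $L^2(J)$, for an interval $J$, is multiplicative on causal operators. Suppose that on $J$ the functions $a,b$ are within $\varepsilon$ of their values $a_0,b_0$ at some point of $J$. By (19), $D=ab+\tau b\,[b,\mathcal H]$, and the function $\tau b$ is bounded. So the compression of $D$ is $a_0b_0+O(\varepsilon)$. The compression of $M_x$ is therefore
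$$b_0-\frac{xa_0b_0}{1+xa_0}+O(\varepsilon)=\frac{b_0}{1+xa_0}+O(\varepsilon),$$
with a constant independent of $J$.

The function $\mu=b/(1+xa)$ decreases continuously and strictly from $1$ to $0$. Partition $(0,\tau)$ and $(\tau,\infty)$ into finitely many intervals as above. Then $M_x$ is block triangular. Letting $\varepsilon\to0$, we find that its spectrum on $H_\tau$ lies in $[0,\mu(\tau)]$, and its spectrum on $H/H_\tau$ lies in $[\mu(\tau),1]$.

Since $M_x$ is similar to a positive operator, its spectral subspace for $[0,r]$ is
$$\{\xi:\ \limsup_n\|M_x^n\xi\|^{1/n}\le r\}.$$
For $r=\mu(\tau)$, this subspace contains $H_\tau$ and is contained in $H_{\tau'}$ for every $\tau'<\tau$. So it equals $H_\tau$. For $r=0$ it is $\{0\}$, and for $r\ge1$ it is $H$. This proves (a).

**Condition (b).** The map $\mathcal Jf(\tau)=\tau^{-1}f(1/\tau)$ is a unitary involution. It satisfies $\mathcal Jb\mathcal J=a$ and $\mathcal J\mathcal H\mathcal J=\mathcal H^*$. So $S=\mathcal JV$ is a self-adjoint unitary with $SBS=A$.

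Regarding $b$ as a vector, we have $Vb=-\tau/(1+\tau)^2$ and $Sb=-b$. Hence $SCS=C$. Thus $M_y'=SM_yS$, and (b) follows from (a). By Theorem 1, $C$ is a positive completion.

**The strictly positive pair.** The triple $(A+I,B+I,C+A+B+I)$ has the same $D$. Its two families of operators are $I+M_{x/(1+x)}$ and $I+M'_{y/(1+y)}$. So it also satisfies (a), (b) and (c), and Theorem 1 applies. ∎
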